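\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A Sharp Analysis of Brent's Insertion Method for Double Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brent's method is a rule for inserting keys into a double-hashed table, in which each insertion may move one older key. Brent predicted that the average time to find a key converges to an explicit function of the load factor, and that this function stays bounded even when the table is full. Kuszmaul recently proved an $O(1)$ bound, with an unspecified constant, for the idealized version in which all probes are independent.

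We prove Brent's prediction, both for double hashing and for independent probes, at every load factor up to and including $1$. We also show that, in both models, an insertion into a table of size $n$ at load factor $1-\epsilon$ makes $\Theta(\epsilon^{-1})$ probes in expectation, for every $\epsilon \ge 1/n$.
\end{abstract}

\section{Introduction}

In 1973, Brent \cite{Bre73} proposed a small change to double hashing: when a new key is inserted, one older key may be pushed further along its probe sequence to make room. On the basis of experiments and a heuristic calculation, he predicted that a random stored key can then be found in about $2.49$ probes, even in a table with no empty slots.

The table is an array $A$ with slots indexed by $\Z_n$. A query for $x$ reads the slots $h_1(x), h_2(x), \ldots$ until it meets $x$. Different keys have independent probe sequences, which are generated in one of two ways.
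\begin{itemize}
\item In \emph{double hashing}, the setting of Brent's paper, $n$ is prime and $h_i(x) = h_1(x) + (i-1)g(x)$. Here $h_1(x) \in \Z_n$ and $g(x) \in \Z_n \setminus \{0\}$ are independent and uniform.
\item In \emph{random probing}, all of the $h_i(x)$ are independent and uniform in $\Z_n$.
\end{itemize}
For a stored key $y$, let $\ell(y)$ be the least $i$ such that $h_i(y)$ is the slot holding $y$. This is the time to query $y$. An insertion searches, in order of cost, for the cheapest way to place the new key while moving at most one other key forward. See Algorithm~\ref{alg:brent}.

\begin{algorithm}
\caption{Inserting a key $x$ by Brent's method}
\label{alg:brent}
\begin{algorithmic}[1]
\For{round $i = 1, 2, \ldots$}
  \If{slot $h_i(x)$ is empty} store $x$ there and stop
  \EndIf
  \For{$j = 1, \ldots, i-1$}
    \State let $y$ be the key in slot $h_j(x)$, and let $p = h_{\ell(y)+i-j}(y)$
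    \If{slot $p$ is empty} move $y$ to $p$, store $x$ in $h_j(x)$, and stop
    \EndIf
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

The first rigorous analysis is a recent one by Kuszmaul \cite{Kus26}. For random probing, he shows that the expected time to query a random stored key is $O(1)$ at all load factors, and that an insertion at load factor $1-\epsilon$ takes expected time $O(\epsilon^{-1})$. This leaves two parts of Brent's prediction open. The first is the value of the constant. The second is double hashing itself, for which the proof in \cite{Kus26} does not apply, since two probes of a key determine all the others.

We settle both. To state the result, consider the following system for functions $a = (a_0, a_1, \ldots)$ of the load factor $\alpha \in [0,1)$, with $a_v(0) = 0$:
\begin{equation}
a_v' = F_v(\alpha, a) := \alpha^v + \sum_{d=1}^{v} \alpha^{v-d}\left(\frac{a_{d-1}-a_d}{1-\alpha} + \pi_d(a)\right),
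\label{eq:ode}
\end{equation}
where
\[
\pi_d(a) = (a_{d-1}-a_d)\, a_0 \prod_{v=0}^{d-2} a_v \cdot \sum_{j \ge 1} \prod_{v=d+1}^{d+j-1} a_v .
\]
We will see that there is a unique solution with $0 \le a_v(\alpha) \le \alpha$. Define
\[
Q(a) = 1 + \sum_{i \ge 0} a_0 a_1 \cdots a_i
\qquad \text{and} \qquad
C(\alpha) = \frac{1}{\alpha} \int_0^\alpha Q(a(s))\, ds \quad (0 < \alpha \le 1).
\]

\begin{theorem}
\label{thm:main}
Insert $m \le n$ keys into a table of size $n$ by Brent's method, using either double hashing or random probing. Let $L_m = \sum_y \ell(y)$ be the sum of their query times.
\begin{enumerate}
\item[(a)] The value $C(1)$ is finite. If $n \to \infty$ and $m/n \to \alpha \in (0,1]$, then
\[
\E\left| \frac{L_m}{m} - C(\alpha) \right| \to 0 .
\]
In particular, the expected time to query a random key of a full table tends to $C(1)$.
\item[(b)] If $m = (1-\epsilon)n < n$, then the next insertion makes $\Theta(\epsilon^{-1})$ probes in expectation. The implied constants are absolute.
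\end{enumerate}
\end{theorem}

The system \eqref{eq:ode} is a way of writing Brent's heuristic calculation, and the function $C$ is due to him. Its expansion begins
\[
C(\alpha) = 1 + \frac{\alpha}{2} + \frac{\alpha^3}{4} + \frac{\alpha^4}{15} - \frac{\alpha^5}{18} + \frac{2\alpha^6}{15} + \cdots,
\]
and the numerical value reported for a full table is $C(1) \approx 2.4941$ \cite{Bre73,GB91}. (We quote these digits and do not certify them.) Part (a) is new in both models. For double hashing, we know of no earlier proof of even an $O(1)$ bound on the query time, or of part (b).

Ordinary double hashing, in which keys never move, was analyzed by Guibas and Szemer\'edi \cite{GS78} at small load factors and by Lueker and Molodowitch \cite{LM93} at every constant load factor below $1$. Double hashing has since been shown to match independent hashing for balanced allocations \cite{Mit14} and for cuckoo hashing thresholds \cite{Lec13,MPW18}. Like Leconte \cite{Lec13}, we compare the two models through their local structure. The new difficulties are that probe sequences have unbounded length, that an insertion follows the progressions of keys already in the table, and that the table may be full. Other open-addressed tables with provably constant query time have been designed recently \cite{BKZ24,FKK24}, including one that also has constant expected insertion time at every load factor \cite{FKK26}. These are different algorithms, and their analyses do not cover Brent's.

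\section{The Analysis}

We start with some intuition. An insertion that lasts $k$ rounds tests about $k^2/2$ slots, so at load factor $1-\epsilon$ it should last about $\epsilon^{-1/2}$ rounds. Each round adds one to $L_m$, and $\epsilon^{-1/2}$ is integrable. Kuszmaul \cite{Kus26} makes this precise by showing that many tests use \emph{fresh} hash values, meaning values that have never been evaluated. In double hashing almost nothing is fresh, so we need other arguments.

Our first argument (Section~\ref{sec:rounds}) ignores how the set of empty slots came about. We show that \emph{every} set of $\epsilon n$ slots lies early in the probe sequences of many keys, and that a new key is likely to run into one of these keys. This gives part (b), and it shows that the last few insertions contribute little to $L_m$.

We may then assume that the load factor is bounded away from $1$. For random probing, we derive \eqref{eq:ode} by keeping exact track of which hash values are fresh (Section~\ref{sec:ode}). To carry the answer over to double hashing (Section~\ref{sec:transfer}), we cut each probe sequence off after $M$ steps. The resulting algorithm is local, so it cannot tell the two models apart. The remaining task is to show that the rare insertions affected by the cutoff do not set off an avalanche of further changes.

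\subsection{Preliminaries}
\label{sec:prelim}

All statements apply to both models unless we say otherwise. We assume that $n$ exceeds a suitable absolute constant, since part (b) is trivial for bounded $n$. The \emph{density} of a set $U$ of slots is $|U|/n$. We write $H_k(y) = \{h_1(y), \ldots, h_k(y)\}$. When we condition on the table, we also condition on all hash values of the stored keys.

Consider a table that is not full. Let $D(p) = 0$ if slot $p$ is empty. If $p$ holds $y$, let $D(p)$ be the least $d \ge 1$ such that $h_{\ell(y)+d}(y)$ is empty. The insertion of $x$ ends in round
\begin{equation}
R = \min_{j \ge 1}\big(j + D(h_j(x))\big),
\label{eq:R}
\end{equation}
and it makes $\Theta(R^2)$ probes. If it stores $x$ in $h_j(x)$, then $j$ attains the minimum, so this slot does not occur earlier in the sequence of $x$. Thus $\ell(x) = j$. The displaced key, if there is one, advances $R-j$ steps to its first empty slot. It follows that the insertion increases $\sum_y \ell(y)$ by exactly $R$, and that the slots $h_1(y), \ldots, h_{\ell(y)}(y)$ of a stored key $y$ are always occupied.

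Call a stored key $y$ \emph{$k$-open} if $H_k(y)$ contains an empty slot, and \emph{$k$-closed} otherwise. Let $B_k$ be the set of slots holding $k$-closed keys. Every slot $p \notin B_k$ has $D(p) < k$. So, by \eqref{eq:R},
\begin{equation}
\Pr[R \ge 2k] \le \E[\beta_k], \qquad \text{where } \beta_k = \Pr[H_k(x) \subseteq B_k \mid \text{table}].
\label{eq:beta}
\end{equation}

We need three facts about probe sequences. The first uses only pairwise independence.

\begin{lemma}
\label{lem:hit}
Let $k \le n$, let $U$ be a fixed set of density $\rho > 0$, and let $X = |H_k(x) \cap U|$. Then
\[
\Pr[X = 0] \le \frac{2}{2+\rho k} \qquad \text{and} \qquad \Pr[X \le \rho k/4] \le \frac{8}{\rho k}.
\]
\end{lemma}
\begin{proof}
Each slot lies in $H_k(x)$ with probability at least $k/(2n)$, so $\mu = \E X \ge \rho k/2$. For two distinct slots, these events are not positively correlated. For double hashing this is the inequality $\frac{k(k-1)}{n(n-1)} \le \frac{k^2}{n^2}$, and for random probing it is $(1-2/n)^k \le (1-1/n)^{2k}$. Hence $\operatorname{Var} X \le \mu$. The claims follow from $\Pr[X>0] \ge \mu^2/\E[X^2]$ and from Chebyshev's inequality.
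\end{proof}

The second fact is that a sparse set contains few progressions. We deduce it from the following incidence bound.

\begin{lemma}[Stevens and de Zeeuw {\cite[Theorem 4]{SdZ17}}]
\label{lem:sdz}
There are absolute constants $c_1, c_2 > 0$ such that the following holds. Let $n$ be prime, and let $P, B \subseteq \Z_n$ with $|P| \le |B|$. If $|P||B|^2 \le N^3$ and $|P| N \le c_1 n^2$, then any $N$ lines in $\Z_n^2$ have at most $c_2(|P|^{3/4}|B|^{1/2}N^{3/4} + N)$ incidences with $P \times B$.
\end{lemma}

\begin{lemma}
\label{lem:contain}
There is an absolute constant $\rho_0 > 0$ such that, for $2 \le k \le n$ and every fixed set $B$ of density $\rho \le \rho_0$, we have $\Pr[H_k(x) \subseteq B] = O(\rho^2/k)$.
\end{lemma}
\begin{proof}
For random probing the probability is $\rho^k$, so $\rho_0 \le 1/2$ suffices. For double hashing, let $b = |B|$. We show that at most $\Lambda b^2/k$ pairs $(h_1, g)$ give a $k$-term progression inside $B$, where $\Lambda = 1 + 2c_2 + 16c_2^4$. There are at most $b^2$ such pairs, so we may assume $k \ge 2c_2$.

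Suppose there are more than $\Lambda b^2/k$ pairs, and choose $N = \lceil \Lambda b^2/k \rceil$ of them. Each is a line with $k$ incidences in $\{0, \ldots, k-1\} \times B$. We have $k \le b \le N$. Also $kN \le 2\Lambda b^2 \le c_1 n^2$ if $\rho_0$ is small. Lemma~\ref{lem:sdz} therefore gives $kN \le c_2 k^{3/4} b^{1/2} N^{3/4} + kN/2$. This means $N \le 16 c_2^4 b^2/k$, a contradiction.
\end{proof}

The third fact is that no small set is visited by too many keys.

\begin{lemma}
\label{lem:few}
Consider at most $n$ keys. With probability $1 - O(n^{-3})$, the following holds for all $K \le n$ and all nonempty sets $\Delta$ of slots. If $\Delta$ has density $\delta$, then the number of keys $y$ with $H_K(y) \cap \Delta \ne \emptyset$ is at most
\[
2\delta K n + \delta n \ln(e/\delta) + 5 \ln n .
\]
\end{lemma}
\begin{proof}
For fixed $K$ and $\Delta$, this number $N$ is binomial with mean at most $\delta K n$, so $\E[e^N] \le e^{2\delta K n}$. The bound therefore fails with probability at most $(e/\delta)^{-\delta n} n^{-5}$. Now take a union bound over the at most $(e/\delta)^{\delta n}$ sets of each size, the $n$ sizes, and the $n$ values of $K$.
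\end{proof}

\subsection{Bounding the Number of Rounds}
\label{sec:rounds}

In this subsection the table holds $(1-\epsilon)n$ keys, where $\epsilon \ge 1/n$, and $R$ is the number of rounds taken by the next insertion. All constants are absolute. Our first tail bound is an expansion argument, of the kind used for $d$-ary cuckoo hashing \cite{FPSS05}.

\begin{lemma}
\label{lem:tail}
For all $k \ge 1$ we have $\Pr[R \ge k] = O(\epsilon^{-1}k^{-2})$. For $k \ge \epsilon^{-1}$ we have the stronger bound $\Pr[R \ge k] = O(\epsilon^{-3/2}k^{-5/2})$.
\end{lemma}
\begin{proof}
It is enough to prove these bounds for $\Pr[R \ge 2k]$ with $k \le n$. Indeed, $R \le n$ in double hashing. In random probing, for $k > 2n$, the probes $h_{2n}(x), \ldots, h_{k-1}(x)$ give
\[
\Pr[R \ge k] \le \Pr[R \ge 2n]\,(1-1/n)^{k-2n} = \Pr[R \ge 2n] \cdot O\big((n/k)^{5/2}\big).
\]

\medskip\noindent\textbf{Case 1: $k \le \epsilon^{-1}$.} The bound is trivial if $k < \epsilon^{-1/2}$ or if $\epsilon$ exceeds a constant. So assume that $\epsilon \le 1/2$ and $k \ge \epsilon^{-1/2} \ge 100 \ln(e/\epsilon)$. Put $q = \epsilon k \le 1$. The number of sets of $\epsilon n$ slots is at most
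\begin{equation}
(e/\epsilon)^{\epsilon n} \le e^{qn/100}.
\label{eq:sets}
\end{equation}
Fix one such set $S$. By Lemma~\ref{lem:hit}, each of the at least $n/2$ keys $y$ independently has $H_k(y) \cap S \neq \emptyset$ with probability at least $q/3$. By a Chernoff bound, fewer than $qn/12$ of them do so with probability at most $e^{-qn/48}$. Let $\mathcal{E}_0$ be the event that at least $qn/12$ keys are $k$-open. A union bound over $S$, together with $qn \ge \sqrt{n}$, bounds the probability that $\mathcal{E}_0$ fails. Applying Lemma~\ref{lem:hit} to the complement of $B_k$ then bounds $\beta_k$. We obtain
\begin{equation}
\Pr[\mathcal{E}_0] \ge 1 - e^{-\sqrt{n}/100}, \qquad \text{and} \qquad \beta_k \le \frac{24}{qk} \ \text{ on } \mathcal{E}_0 .
\label{eq:E0}
\end{equation}
Since $qk = \epsilon k^2 \le n$, the claim follows from \eqref{eq:beta}.

\medskip\noindent\textbf{Case 2: $\epsilon^{-1} \le k \le n$.} Put $\lambda = \epsilon k$, so that the target is $O(\lambda^{-3/2}/k)$. If $\lambda$ is at most a constant, apply Case 1 with $\lfloor \epsilon^{-1} \rfloor$ in place of $k$. Otherwise we may assume that $\lambda \ge 8$ and that $s = \lceil 60 n \lambda^{-3/4} \rceil$ is at most $\rho_0 n$.

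Fix $s$ keys and reveal their sets $H_k$ one at a time. If all of these keys are $k$-closed, then together they leave at least $\epsilon n$ slots uncovered. Call a step \emph{productive} if it covers more than $\lambda/4$ new slots. There are at most $4n/\lambda \le s/4$ productive steps. While $\epsilon n$ slots remain uncovered, Lemma~\ref{lem:hit} shows that each step is unproductive with conditional probability at most $8/\lambda$. Taking a union bound over the $s$ keys and over the set of unproductive steps,
\[
\Pr[|B_k| \ge s] \le \left(\frac{en}{s}\right)^s 2^s \left(\frac{8}{\lambda}\right)^{3s/4} \le \left(\frac{2e \cdot 8^{3/4}}{60}\right)^s \le 2^{-s} \le 2^{-n^{1/4}} .
\]
When $|B_k| < s$, Lemma~\ref{lem:contain} gives $\beta_k = O(\lambda^{-3/2}/k)$. Since $\lambda^{-3/2}/k \ge n^{-5/2}$, the claim follows from \eqref{eq:beta}.
\end{proof}

Lemma~\ref{lem:tail} gives $\E[R] = O(\epsilon^{-1/2})$. Summing over insertions, for all $m' \le m \le n$,
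\begin{equation}
\E[L_m - L_{m'}] = O\Big(n \sqrt{1 - m'/n}\Big).
\label{eq:late}
\end{equation}
With $m' = 0$, this already shows that the average query time is $O(1)$ for double hashing. We will also need a slightly higher moment.

\begin{lemma}
\label{lem:moment}
After any number $m \le n$ of insertions, $\E \sum_y \ell(y)^{5/4} = O(n)$.
\end{lemma}
\begin{proof}
Consider the insertion of $x$ at load factor $1-\epsilon$. Let $Z_r = r + \sum_{j \le r} \ell(A[h_j(x)])$, where an empty slot contributes zero. By \eqref{eq:late}, $\E[Z_r] = O(r)$. The new key has $\ell(x) \le R$. A displaced key $y$ starts with $\ell(y) \le Z_R$ and advances at most $R$ steps. So the sum grows by $O(R Z_R^{1/4})$. Let $r$ range over the powers of two. By H\"older's inequality and Lemma~\ref{lem:tail},
\[
\E[R Z_R^{1/4}] \le \sum_r 2r \Pr[R \ge r]^{3/4}\, \E[Z_{2r}]^{1/4}
= O\Big(\sum_r r^{5/4} \min\{1, (\epsilon r^2)^{-3/4}\}\Big) = O(\epsilon^{-5/8}).
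\]
These bounds sum to $O(n)$ over all insertions.
\end{proof}

For the insertion time, Lemma~\ref{lem:tail} gives only $\E[R^2] = O(\epsilon^{-1}\log(2/\epsilon))$. The loss comes from the range $\epsilon^{-1/2} \le k \le \epsilon^{-1}$, where we allowed the slots of the $k$-open keys to form an arbitrary set. The next lemma shows that this set is not unusually easy to avoid. If it were, then a small sample of extra probe sequences would confine it to a sparse set that is independent of the stored keys. The idea is related to the ghost samples of Vapnik and Chervonenkis \cite{VC71} and the containers of Kleitman and Winston \cite{KW82}.

\begin{lemma}
\label{lem:middle}
For $1 \le k \le \epsilon^{-1}$,
\[
\Pr[R \ge 2k] = O\left(e^{-\epsilon k^2/6000} + \frac{(\epsilon k)^{1/20}}{\epsilon k^2}\right).
\]
\end{lemma}
\begin{proof}
Put $q = \epsilon k$. We may assume $k \ge \epsilon^{-1/2}$, since otherwise the bound is trivial. By Lemma~\ref{lem:tail}, we may also assume that $q$ is below a small constant. Then $\epsilon \le q^2$ is small too, so \eqref{eq:sets} and \eqref{eq:E0} hold. Set
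\[
\ell_0 = q^{-9/10}, \qquad \rho = q^{19/20}, \qquad s = \left\lceil \frac{4n}{k}\ln\frac1q \right\rceil \le \frac{5n}{k}\ln\frac1q .
\]
Let $\mathcal{E}_1$ be the event that at least $qn/24$ keys $y$ are $k$-open and have $\ell(y) \le \ell_0$. By Lemma~\ref{lem:moment}, the expected number of keys with $\ell(y) > \ell_0$ is $O(q^{9/8}n)$. Hence $\Pr[\mathcal{E}_0 \setminus \mathcal{E}_1] = O(q^{1/8})$. Let $\mathcal{E}$ be the event that $\mathcal{E}_1$ holds and $\beta_k \ge 16/(\rho k)$. By \eqref{eq:E0},
\begin{equation}
\E[\beta_k] \le e^{-\sqrt{n}/100} + O\left(\frac{q^{1/8}}{qk}\right) + \frac{16}{\rho k} + \E[\beta_k \one_{\mathcal{E}}]
= O\left(\frac{q^{1/20}}{qk}\right) + \E[\beta_k \one_{\mathcal{E}}].
\label{eq:split}
\end{equation}

Draw $s$ further independent probe sequences, which we call \emph{ghosts}. Let $V$ be the set of slots that lie in none of their sets $H_k$. Let $\mathcal{G}$ be the event that every ghost has $H_k \subseteq B_k$ and that $|V| \le \rho n$. We bound $\Pr[\mathcal{E} \cap \mathcal{G}]$ from both sides.

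For the lower bound, fix a table in $\mathcal{E}$ and reveal the ghosts one at a time. Suppose the set $U$ of uncovered slots has density above $\rho$. By Lemma~\ref{lem:hit}, with probability at least $\beta_k - 8/(\rho k) \ge \beta_k/2$, the next ghost stays inside $B_k$ and also covers a $k/(4n)$ fraction of $U$. Once the density is at most $\rho$, we ask only that the ghost stay inside $B_k$. Since $(1 - k/(4n))^s \le q \le \rho$, we conclude that
\[
\Pr[\mathcal{E} \cap \mathcal{G}] \ge \E\big[(\beta_k/2)^s \one_{\mathcal{E}}\big].
\]

For the upper bound, note that on $\mathcal{G}$ every $k$-open key is stored in $V$. So on $\mathcal{E} \cap \mathcal{G}$ there is a set $S$ of $\epsilon n$ slots, namely the empty ones, for which at least $qn/24$ keys $y$ satisfy
\[
h_i(y) \in V \ \text{ and } \ h_{i'}(y) \in S \qquad \text{for some } i \le \ell_0 \text{ and } i < i' \le k .
\]
Now fix the ghosts, with $|V| \le \rho n$, and fix a set $S$. Each key has this property independently, with probability at most $\ell_0 k \cdot 2\rho\epsilon = 2q^{21/20}$. A binomial variable with mean at most $\mu$ is at least $u \ge \mu$ with probability at most $(e\mu/u)^u$. So, by \eqref{eq:sets} and because $q$ is small,
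\[
\Pr[\mathcal{E} \cap \mathcal{G}] \le e^{qn/100}\big(48 e\, q^{1/20}\big)^{qn/24} \le q^{qn/1200}.
\]
Comparing the two bounds and applying Jensen's inequality, we get
\[
\E[\beta_k \one_{\mathcal{E}}] \le 2 q^{qn/(1200 s)} \le 2e^{-qk/6000}.
\]
The lemma now follows from \eqref{eq:beta} and \eqref{eq:split}.
\end{proof}

\subsection{The Limit for Random Probing}
\label{sec:ode}

In this subsection and the next, we fix $\alpha_0 < 1$ and consider only the first $\alpha_0 n$ insertions. Constants may depend on $\alpha_0$.

In random probing, we reveal each hash value only when the algorithm first evaluates it. Let $\F_t$ be the information revealed by the first $t$ insertions. The revealed values of a stored key $y$ form a prefix $h_1(y), \ldots, h_{f(y)}(y)$, and all of them point to occupied slots. Each fresh probe ends the current insertion with conditional probability at least $1-\alpha_0$. In particular, $R$ has an exponential tail, given $\F_t$. The next lemma applies the differential equation method \cite{Wor95}, and we give the details because the system is infinite.

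\begin{lemma}
\label{lem:ode}
The system \eqref{eq:ode} has a unique solution on $[0,1)$ with $0 \le a_v(\alpha) \le \alpha$. For random probing and $m \le \alpha_0 n$,
\[
\E\left| \frac{L_m}{n} - \int_0^{m/n} Q(a(s))\,ds \right| = O(n^{-1/2}).
\]
\end{lemma}
\begin{proof}
Let $w(y) = f(y) - \ell(y)$. After $t$ insertions, put $\alpha = t/n$ and
\[
Y_v(t) = \frac1n \sum_y \alpha^{(v - w(y))^+} \in [0, \alpha].
\]
Given $\F_t$, this is the expected fraction of slots $p$ with $D(p) > v$. Write $Y = (Y_0(t), Y_1(t), \ldots)$. All error terms below are uniform in $v$.

\medskip\noindent\textbf{One insertion.} Given $\F_t$, the values $D(p)$ of distinct slots are independent. So we can couple $D(h_1(x)), D(h_2(x)), \ldots$ with independent variables $D_1, D_2, \ldots$ satisfying $\Pr[D_j > v] = Y_v$, in such a way that the two sequences agree until $x$ repeats a slot. A repeat occurs before $x$ reaches an empty slot with probability $O(1/n)$.

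For the independent sequence, \eqref{eq:R} gives $\Pr[R > i] = Y_0 Y_1 \cdots Y_{i-1}$. The key in slot $h_j(x)$ is displaced by $d \ge 1$ steps, in round $i = j+d$, exactly when the following all hold:
\[
D_j = d, \qquad D_i > 0, \qquad D_{j'} > i - j' \ \ (j' < j), \qquad D_{j'} \ge i - j' \ \ (j < j' < i).
\]
The probability of this, summed over $j$, is $\pi_d(Y)$. By the coupling and the exponential tails,
\begin{equation}
\E[R \mid \F_t] = Q(Y) + O(n^{-1/2}), \qquad \Pr[\text{displacement by } d \mid \F_t] = \pi_d(Y) + O(1/n).
\label{eq:step}
\end{equation}

\medskip\noindent\textbf{The drift.} We compute the change in $nY_v$ in two steps. First update the stored keys and their values $w$, while keeping the base $\alpha$ fixed. For a key that did not move, the updated term is the probability, given $\F_{t+1}$, that its slot had $D > v$ before the insertion. By the tower property, we therefore need to account only for the slots that were written.
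\begin{itemize}
\item The newly filled slot had $D = 0$, and it now holds a key with $w = 0$. This contributes $\alpha^v$.
\item If a key was displaced by $d$ steps, then its old slot had $D = d$, and that slot now holds $x$, with $w(x) = d$. This contributes $\alpha^{v-d}$ if $d \le v$, and zero otherwise.
\end{itemize}
Second, raise the base to $\alpha + 1/n$. At most $R$ keys are new or have a new value of $w$. So, in terms of the old values of $w$, this step adds
\[
\frac1n \sum_{y :\, w(y) < v} (v - w(y))\,\alpha^{v-w(y)-1} + O(R/n) = \sum_{d=1}^v \alpha^{v-d}\,\frac{Y_{d-1} - Y_d}{1-\alpha} + O(R/n).
\]
The equality holds key by key, because $\alpha^{(d-1-w)^+} - \alpha^{(d-w)^+}$ is $(1-\alpha)\alpha^{d-1-w}$ for $d > w$ and zero otherwise. Combining the two steps with \eqref{eq:step},
\begin{equation}
\E[Y_v(t+1) - Y_v(t) \mid \F_t] = \frac{F_v(\alpha, Y)}{n} + O(n^{-2}), \qquad |Y_v(t+1) - Y_v(t)| = O(R/n).
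\label{eq:drift}
\end{equation}

\medskip\noindent\textbf{Convergence.} Each $\pi_d$ is a sum of monomials with coefficients $\pm 1$, at most two of each degree, and the same is true of $Q$. Hence, for $\alpha \le \alpha_0$ and $a, b \in [0,\alpha_0]^{\mathbb{N}}$, the functions $F_v$ are uniformly bounded and uniformly Lipschitz in $\alpha$, and
\[
|F_v(\alpha,a) - F_v(\alpha,b)| \le \sum_u c_{v,u}|a_u - b_u| \qquad \text{with } \sup_v \sum_u c_{v,u} = O(1).
\]
The function $Q$ satisfies a bound of the same form.

For the moment, replace each $a_u$ on the right side of \eqref{eq:ode} by the nearest point of $[0,\alpha]$. By Picard's theorem in $\ell^\infty$, the modified system has a unique solution $a$ on $[0,\alpha_0]$. Let $e(t) = \sup_v \E|Y_v(t) - a_v(t/n)|$. By \eqref{eq:drift}, the martingale part of $Y_v(t)$ has second moment $O(1/n)$. Therefore
\[
e(t) \le O(n^{-1/2}) + O(1/n) \sum_{t' < t} e(t'),
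\]
and Gronwall's inequality gives $e(t) = O(n^{-1/2})$. Letting $n \to \infty$ shows that $0 \le a_v(\alpha) \le \alpha$, so the modification has no effect. As $\alpha_0$ was arbitrary, this proves existence and uniqueness.

Finally, $L_m$ is the sum of the values $R$ over the first $m$ insertions. By \eqref{eq:step} and the same martingale estimate, $L_m$ is within $O(\sqrt{n})$ of $\sum_{t<m} Q(Y(t))$ in $L^1$. By the bound on $e(t)$, this sum is within $O(\sqrt n)$ of $n\int_0^{m/n} Q(a(s))\,ds$ in $L^1$.
\end{proof}

\subsection{From Random Probing to Double Hashing}
\label{sec:transfer}

Let $A_t$ be the table after $t$ insertions. For a fixed integer $M$, the \emph{truncated table} $A^M_t$ is built from the same keys, with one change to the algorithm. If an insertion is about to evaluate $h_i(z)$ for some key $z$ and some $i > M$, then it discards the new key and leaves the table as it was. The \emph{type} of a slot in $A^M_t$ records whether the slot is empty and, if it holds a key $y$, the value $\ell(y)$ and which of $h_1(y), \ldots, h_M(y)$ are empty.

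In this subsection, $o(1)$ refers to $n \to \infty$ with $M$ fixed, and it is uniform in $t$. The next lemma uses the decreasing-chain argument of Nguyen and Onak \cite{NO08}.

\begin{lemma}
\label{lem:local}
Fix $M$ and $r$, and consider the joint law of the types of $r$ distinct slots in $A^M_t$. Up to $o(1)$ in total variation, this law depends neither on the choice of slots nor on the model.
\end{lemma}
\begin{proof}
Call the $r$ slots \emph{roots}. Form the bipartite graph that joins each of the first $t$ keys $y$ to each slot $h_i(y)$, $i \le M$, by an edge labeled $i$. Label each key with its insertion time. Apart from the roots, slots are unlabeled.

\medskip\noindent\textbf{Balls have the same law.} Explore a ball of fixed radius around the roots. Each step takes a slot $p$ and reveals the unseen keys adjacent to $p$, together with all of their slots. Compare this with an ideal process in which each unseen key, independently, attaches to $p$ with probability $M/n$, by an edge with a uniformly random label, and brings $M-1$ new slots.

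Suppose $b \le n^{1/4}$ vertices have been seen. The unseen keys are independent, and each is conditioned only on avoiding the slots already explored. In both models each probe is uniform, and two given probes of a key land on two given slots with probability $O(n^{-2})$. So an unseen key attaches to $p$ by a given label, bringing $M-1$ distinct new slots, with probability $(1+O(b/n))/n$. It attaches in any other way with probability $O(b/n^2)$. The probability that two attaching keys share a further slot is $O(1/n)$. Each step therefore agrees with the ideal one except with probability $O(b/n)$. The ideal ball has expected size $O(1)$, so the real ball has the same law as the ideal one, up to $o(1)$.

\medskip\noindent\textbf{A ball determines the types.} A \emph{chain} of length $d$ consists of a root $x_0$ and keys $x_1, \ldots, x_d$ with decreasing insertion times, such that consecutive members are at distance at most $6$. An insertion reads and writes only slots within distance $3$ of its key, and the type of a slot depends only on slots within distance $2$. By induction on time, the types of the roots are unchanged if we insert only the keys that lie on chains.

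Let $\mathcal{B}_d$ be the event that, for some key, the shortest chain ending at that key has length exactly $d$. The ball of radius $6d$ determines whether $\mathcal{B}_d$ occurs. If it does not occur, then every key on a chain is reached by a chain of length less than $d$, so the ball determines the types. It remains to show, for random probing, that $\Pr[\mathcal{B}_d] \to 0$ as $d \to \infty$, uniformly in $n$ and $t$.

Take a shortest chain, of length $d$, and let $P_i$ be a shortest path from $x_{i-1}$ to $x_i$. Suppose $P_i$ meets $P_j$ for some $j \ge i+3$. Then $\operatorname{dist}(x_{i-1}, x_j) + \operatorname{dist}(x_i, x_{j-1}) \le 12$, which yields a shorter chain. So each step of the walk $P_1 P_2 \cdots P_d$ either reaches a new vertex or returns to one of the previous $18$ vertices. Describe the walk by its root, the lengths of the $P_i$, and, for each step, either the edge label or the place returned to. There are at most $r\, 6^d (M+18)^{6d}$ descriptions.

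If a description involves $u$ distinct keys, then there are at most $n^u/d!$ ways to name them so that the times of $x_1, \ldots, x_d$ decrease. Each naming is realized with probability at most $n^{-u}$, because each new key must have a prescribed hash value equal to the current slot. Thus $\Pr[\mathcal{B}_d] \le r\, 6^d (M+18)^{6d}/d!$, which tends to zero.
\end{proof}

The truncated table has few keys whose first $K$ slots are all occupied. This is easy to see for random probing, and Lemma~\ref{lem:local} transfers it to double hashing.

\begin{lemma}
\label{lem:closed}
There is a constant $\theta > 0$, with $\alpha_0 \le e^{-\theta}$, such that for all $K \le M$ the expected number of $K$-closed keys in $A^M_t$ is $O(n e^{-\theta K}) + o(n)$. Both $\theta$ and the constant in the $O(\cdot)$ depend only on $\alpha_0$.
\end{lemma}
\begin{proof}
The type of a slot determines whether it holds a $K$-closed key. By Lemma~\ref{lem:local}, it suffices to treat random probing, where we reveal hash values as in Section~\ref{sec:ode}. Let $G \ge 1$ be geometric with success probability $1-\alpha_0$, and choose $\theta > 0$ with $\E[e^{\theta G}] \le 2$. This forces $\alpha_0 e^\theta < 1$. From any moment of an insertion, the number of fresh probes still to come is dominated by $G$.

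Let $\Phi_t = \sum_y e^{\theta f(y)}$, summed over the keys stored in $A^M_t$. During the insertion of $x$, the value $f(y)$ can grow only after a probe $h_j(x)$ lands on the slot of $y$. This happens with probability at most $\E[G]/n$, and the growth is then dominated by $G$. The new key adds at most $2$ in expectation. Thus
\[
\E[\Phi_{t+1}] \le \left(1 + \frac{1}{(1-\alpha_0)n}\right)\E[\Phi_t] + 2,
\]
and so $\E[\Phi_t] = O(n)$. Given the revealed values, $y$ is $K$-closed with probability at most $\alpha_0^{(K-f(y))^+} \le e^{\theta f(y)} e^{-\theta K}$. Summing over $y$ proves the lemma.
\end{proof}

We can now rule out an avalanche. Let $\Delta_t$ be the set of slots whose contents differ in $A_t$ and $A^M_t$, and let $\delta_t$ be its density. We know nothing about the structure of $\Delta_t$. Even so, we show that it grows at rate $O(\delta \log(e/\delta))$. This is slow enough, because $\int_0^1 d\delta/(\delta\log(e/\delta))$ diverges.

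\begin{lemma}
\label{lem:stable}
There is a function $\eta$, with $\eta(M) \to 0$ as $M \to \infty$, such that $\E[\delta_t] \le \eta(M)$ for all $t \le \alpha_0 n$ whenever $n$ is sufficiently large in terms of $M$.
\end{lemma}
\begin{proof}
In this proof, the constants in $O(\cdot)$ do not depend on $M$. Consider the insertion of the next key $x$, and fix $K \le M$. The words empty, occupied and $K$-closed refer to $A^M_t$. Let $\Gamma$ consist of the slots of $\Delta_t$, together with the slots holding a key $y$ that is $K$-closed or has $H_K(y) \cap \Delta_t \ne \emptyset$. By Lemmas~\ref{lem:few} and~\ref{lem:closed}, and the concavity of $\delta \ln(e/\delta)$, we have for every $z \in (0,1]$ with $z \ge \E[\delta_t]$ that
\begin{equation}
\E|\Gamma|/n = O\big(zK + z\ln(e/z) + e^{-\theta K}\big) + o(1).
\label{eq:gamma}
\end{equation}

Let $J$ be the first index such that $h_J(x)$ is empty. Call the insertion \emph{good} if $J \le K$ and none of $h_1(x), \ldots, h_J(x)$ lies in $\Gamma$. A good insertion into $A^M_t$ uses only the first $K$ hash values of each key, and it reads no slot of $\Delta_t$. It therefore runs identically in the two tables, and $\Delta_t$ does not grow. Any other insertion adds at most four slots to $\Delta_t$.

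Let $\gamma \le \alpha_0$ be the fraction of occupied slots in $A^M_t$. For a slot $p$ and an index $j \le K$, define
\[
\omega_j(p) = \Pr[h_1(x), \ldots, h_{j-1}(x) \text{ are occupied} \mid h_j(x) = p, \text{ table}].
\]
By Lemma~\ref{lem:local}, any $r$ distinct slots are all occupied with probability $\E[\gamma^r] + o(1)$, as we see by comparing them with $r$ independent uniform slots. In particular, $\Pr[J > K] \le \alpha_0^K + o(1)$. Moreover, each of $\omega_j(p)^2$, $\omega_j(p)\gamma^{j-1}$ and $\gamma^{2j-2}$ is the conditional probability that certain $2j-2$ random slots are all occupied. These slots are chosen independently of the table, and they are distinct with probability $1-o(1)$. So the three expectations agree up to $o(1)$, and
\[
\E\big[(\omega_j(p) - \gamma^{j-1})^2\big] = o(1)
\]
uniformly in $p$. It follows that
\begin{equation}
\Pr[\text{not good}] \le \Pr[J > K] + \E\Big[\frac1n \sum_{p \in \Gamma} \sum_{j \le K} \omega_j(p)\Big]
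\le e^{-\theta K} + \frac{\E|\Gamma|}{(1-\alpha_0)n} + o(1).
\label{eq:notgood}
\end{equation}

Now let $z_t = \max\{\E[\delta_t], e^{-\theta M}\}$ and $u_t = \ln(e/z_t)$. Apply \eqref{eq:gamma} and \eqref{eq:notgood} with $z = z_t$ and
\[
K = \max\{1, \lceil \theta^{-1}\ln(1/z_t) \rceil\} \le M .
\]
Then $K = O(u_t)$ and $e^{-\theta K} \le z_t$. For large $n$, the $o(1)$ terms are at most $e^{-\theta M} \le z_t$. Hence $z_{t+1} \le z_t(1 + c\,u_t/n)$ for a constant $c$ that depends only on $\alpha_0$. Taking logarithms gives $u_{t+1} \ge (1-c/n)u_t$. Since $u_0 > \theta M$, we get $u_t \ge e^{-2c}\theta M$ for all $t$. So we may take $\eta(M) = \exp(1 - e^{-2c}\theta M)$.
\end{proof}

We now have everything needed for the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with part (a) for $\alpha < 1$. Fix $\alpha_0 \in (\alpha, 1)$ and put $\kappa = \alpha C(\alpha)$. We must show that $\E|L_m/n - \kappa| \to 0$. For random probing, this is Lemma~\ref{lem:ode}.

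For a table $A$, let $T_K(A) = \frac1n \sum_y \min\{\ell(y), K\}$. In both models, Lemmas~\ref{lem:moment} and~\ref{lem:stable} give, for large $n$,
\[
\E|L_m/n - T_K(A_m)| = O(K^{-1/4}), \qquad \E|T_K(A_m) - T_K(A^M_m)| \le K\eta(M).
\]
The variable $T_K(A^M_m) \in [0,K]$ is the average, over all slots, of a function of the type. By Lemma~\ref{lem:local}, each of its moments is the same in the two models, up to $o(1)$. By polynomial approximation on $[0,K]$, so is $\E|T_K(A^M_m) - \kappa|$. Combining these facts with the result for random probing, we find that for double hashing
\[
\limsup_{n \to \infty} \E|L_m/n - \kappa| \le O(K^{-1/4}) + 2K\eta(M).
\]
Letting $M \to \infty$ and then $K \to \infty$ shows that the left side is zero.

Next, let $\alpha = 1$. The function $\alpha' C(\alpha')$ is increasing, and by \eqref{eq:late} and the case just proved, it is bounded on $(0,1)$. So it tends to a finite limit, which is $C(1)$. For $\alpha' < 1$, apply \eqref{eq:late} with $m' = \lfloor \alpha' n \rfloor$ to obtain
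\[
\limsup_{n \to \infty} \E|L_m/n - C(1)| \le O\big(\sqrt{1-\alpha'}\big) + C(1) - \alpha' C(\alpha').
\]
Letting $\alpha' \to 1$ completes the proof of part (a).

For part (b), we must show that $\E[R^2] = \Theta(\epsilon^{-1})$. By Lemmas~\ref{lem:tail} and~\ref{lem:middle},
\[
\E[R^2] = O\left(1 + \sum_{k \le 1/\epsilon}\Big(k e^{-\epsilon k^2/6000} + (\epsilon k)^{-19/20}\Big) + \sum_{k > 1/\epsilon} (\epsilon k)^{-3/2}\right) = O(\epsilon^{-1}).
\]
For the lower bound, we may assume that $\epsilon$ is small, and hence that $n \ge \epsilon^{-1}$ is large. Let $k = \lfloor \epsilon^{-1/2}/4 \rfloor$. If $R \le k$, then one of $h_1(x), \ldots, h_k(x)$ is empty, or holds a key $y$ with $\ell(y) > k$, or holds a $2k$-open key. By Lemmas~\ref{lem:few} and~\ref{lem:moment},
\[
\Pr[R \le k] \le k\left(\epsilon + O(k^{-5/4}) + 4\epsilon k + \epsilon\ln(e/\epsilon) + O\Big(\frac{\log n}{n}\Big)\right).
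\]
Here $4\epsilon k^2 \le 1/4$, and the remaining terms tend to zero as $\epsilon \to 0$. So $\Pr[R > k] \ge 1/2$, which gives $\E[R^2] = \Omega(\epsilon^{-1})$.
\end{proof}

\end{document}
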